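\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\w}{{\rm w}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\begin{document}

\title{Radiative Thermal Noise of Transmissive Optics:\\
General Form and Optimal Passive Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchange of thermal photons causes a path length noise in transmissive optics which, according to the published formula, is fixed by the emissivity and does not decrease with thickness. We extend that formula to reflecting surroundings and semi-transparent optics, with an explicit error bound at finite frequency. The noise depends on the difference between the read-out weights at the points where a photon is emitted and absorbed. It can therefore be suppressed by an infrared mirror that images the beam spot onto itself. We derive a lower limit for all passive shields of given absorptance and beam opening, and show that a hemisphere reaches it as its radius grows. For a gray optic, a 7~cm beam and a mirror with 2\% loss, a hemisphere of 1~m radius lowers the radiative noise power by a factor of at least 13 and is within 12\% of the limit. For weakly absorbing plates we find that the published formula is too small by a factor $n(n+\sqrt{n^2-1})$.
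\end{abstract}

\maketitle

\section{Introduction}

Temperature fluctuations in a transmissive optic change the phase of the light that crosses it. This thermo-refractive noise matters most if the optic sits inside an arm cavity of a gravitational-wave interferometer. The part due to heat conduction \cite{BV,Heinert} can be made small by using a thin optic and a wide beam. Dwyer and Ballmer \cite{DB} showed that thermal radiation then takes over, and that it sets a floor which is independent of the thickness. Later work has refined the theory of thermo-optic noise for coatings and at high frequencies \cite{Ballmer,Grass}, but we know of no revision of this radiative floor.

The calculation in \cite{DB} assumes that every photon emitted by the optic is lost to the surroundings. In this paper we remove that assumption. A photon that is reabsorbed at a point of equal laser intensity moves heat without changing the measured phase, and so produces no noise. We use this to lower the floor by more than an order of magnitude in power, with no change to the optic, the beam or the temperature, and we determine how far any passive shield can lower it. Conversely, a photon that travels sideways inside the substrate produces noise without contributing to the emissivity.

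Several ingredients are known. Exchange factors between emitting and absorbing elements are standard in heat transfer \cite{Hottel}. The relation between radiative conductance and heat current noise is derived in \cite{Golyk}, and the spatial spectrum of this noise between two metallic layers in \cite{Wise}. Hemispherical mirrors have long been used to return thermal radiation to its source, in pyrometers \cite{Drury} and in solar receivers \cite{Weinstein}. Those devices control the mean heat loss. For noise it also matters where each photon lands: a shield can stop all heat loss and leave the noise nearly unchanged.

Section \ref{results} recalls the known noise terms and states our results. Section \ref{general} derives the general formula, which is applied to shields in section \ref{shield} and to semi-transparent plates in section \ref{plate}. Section \ref{frequency} bounds the error at finite frequency. Section \ref{compare} gives a numerical comparison, and section \ref{conclusion} concludes.

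\section{Conductive and Radiative Thermo-Refractive Noise}
\label{results}

Consider a flat optic of thickness $a$ and radius $b$, read out by a Gaussian beam with intensity profile
\begin{equation}
p(r)=\frac{2}{\pi\w^2}\,e^{-2r^2/\w^2}.
\end{equation}
The conductive noise \cite{BV} and the radiative noise \cite{DB} have the one-sided power spectral densities
\begin{align}
S_{\rm cond}&=\frac{16k_B\kappa T^2\beta^2a}{\pi C^2\rho^2\w^4\omega^2},\label{cond}\\
S_{\rm rad}&=\epsilon N\,S_0,\qquad
S_0=\frac{16k_B\sigma T^5\beta^2}{\pi C^2\rho^2\w^2\omega^2}.\label{old}
\end{align}
Here $\kappa$, $C$ and $\rho$ are the non-radiative thermal conductivity, specific heat and density, $\beta$ is the effective thermo-optic coefficient, $\sigma$ is the Stefan--Boltzmann constant and $\omega=2\pi f$. The optic has $N=2$ faces of emissivity $\epsilon$.

As in \cite{DB}, we assume equilibrium with surroundings held at temperature $T$, take $\beta$ to be constant, and leave out the standing-wave term of \cite{BL}. We also drop terms exponentially small in $b^2/\w^2$. That is, $p$ is cut off smoothly at the rim, and its moments are those of the full Gaussian. The rim is insulated. Thermal radiation obeys geometrical optics and reciprocity, and its time of flight is neglected.

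Let $G(d\bx,d\by)$ be the additional power, per kelvin of heating at $\bx$, that is emitted in $d\bx$ and absorbed in $d\by$. Set $p=0$ outside the optic. We will show that $\epsilon N$ in equation \eqref{old} must be replaced by
\begin{equation}
\N=\frac{\pi\w^2}{8\sigma T^3}\iint\big[p(\bx)-p(\by)\big]^2\,G(d\bx,d\by),
\label{N}
\end{equation}
where both points range over the optic and its surroundings. For the geometries below, the exact noise $S_x$ of the coupled conduction and radiation problem obeys, at every frequency,
\begin{equation}
1-\delta\le\frac{S_x(f)}{S_{\rm cond}+\N S_0}\le1,\qquad
\delta=4(1+\sqrt2)\left[\frac{l^2}{\w^2}
+\frac{\sigma T^3l}{\kappa}\left(\coth\frac{a}{2l}
+\frac{\langle n^2\rangle}{\sqrt3}\right)\right].
\label{delta}
\end{equation}
Here $l=\sqrt{\kappa/(\omega C\rho)}$ is the diffusion length and $n$ is the infrared refractive index. Angle brackets denote an average over polarization and photon frequency, weighted with the temperature derivative of the Planck spectrum. The term with $\langle n^2\rangle$ is absent for an opaque optic.

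Our main result concerns an opaque gray optic with polished faces inside a shield. The laser beam passes through a hole of radius $b$ in front of each face. The edge of the hole is at distance $R\ge3b$ from the center of the face, and photons emitted toward the hole are lost. Let $\eta=\N/(\epsilon N)$ be the radiative noise relative to equation \eqref{old}. Every shield that absorbs at least a fraction $\epsilon_m$ of the radiation at each encounter, whatever its shape, has
\begin{equation}
\eta\ge\eta_{\min}=\eta_0+(1-\eta_0)F,\qquad
\eta_0=\frac{\epsilon_m}{\epsilon+\epsilon_m-\epsilon\epsilon_m}.
\label{lower}
\end{equation}
$F$ is the view factor of the hole, averaged over the face with weight $p^2$. The view factor is $b^2/R^2$ on the axis and is a smooth even function of $r/R$, so $F=(b^2/R^2)[1+O(\w^2/R^2)]$.

Now set the optic flush in a flat black mount, and cover each face with a concentric specular hemisphere of radius $R$ and absorptance $\epsilon_m$. This shield has
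\begin{equation}
\eta\le\eta_{\min}+0.58\,\frac{1-\epsilon}{\epsilon}\,\frac{b\,\w}{R^2}
+0.78\,\frac{2-\epsilon}{\epsilon^2}\,\frac{\w^2}{R^2}.
\label{upper}
\end{equation}
The gap between the two bounds vanishes as $\w/R\to0$. In particular, $\eta_0$ is the exact infimum of $\eta$ over shields of all shapes and sizes.

The suppression does not rely on the gray model. If the emissivity of the polished opaque faces depends in any way on wavelength, angle and polarization, and the hemispheres absorb at most $\epsilon_m$, then
\begin{equation}
\frac{\N}{N}\le1.18\,\epsilon_m+1.03\,\frac{b^2}{R^2}+0.58\,\frac{\w}{R}.
\label{robust}
\end{equation}

Finally, for an unshielded semi-transparent plate with an arbitrary absorption spectrum, $\N$ is given explicitly by equations \eqref{g} and \eqref{Nplate} below. With $\epsilon$ the spectrally averaged hemispherical emissivity of the plate, it satisfies
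\begin{equation}
2\epsilon\le\N\le2\epsilon+\sqrt\pi\,\langle n^2\rangle\,\frac{a}{\w}.
\label{platebound}
\end{equation}

\section{Derivation of the General Formula}
\label{general}

We use the three steps of Levin's form of the fluctuation-dissipation theorem \cite{Levin}. We write $h=4\sigma T^3$ and $I=\int p^2d^2r=1/(\pi\w^2)$, and will need the Gaussian moments
\begin{equation}
\int r\,p^2d^2r=\frac{\sqrt\pi\,\w}{4}I,\quad
\int r^4p'^2d^2r=\frac{3\w^2}{2}I,\quad
\int|\nabla p|^2d^2r=\frac{4I}{\w^2},\quad
\int(\nabla^2p)^2d^2r=\frac{32I}{\w^4}.
\label{moments}
\end{equation}

\noindent i) The beam measures $\Delta x=\beta\int p\,\delta T\,dV$.

\noindent ii) We inject the entropy density $F_0\,p\cos\omega t$. Let $\phi$ be a temperature perturbation, with $\phi=0$ outside the optic. By reciprocity $G$ is symmetric, so the net radiative heat current from $d\bx$ to $d\by$ is $[\phi(\bx)-\phi(\by)]\,G(d\bx,d\by)$. Let $L\phi$ be the total rate of heat loss by conduction and radiation. Multiplying it by $\phi^*$ and integrating gives the quadratic form of $L$,
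\begin{equation}
\E[\phi]=\E_c[\phi]+\E_r[\phi]
=\kappa\int|\nabla\phi|^2dV+\frac12\iint|\phi(\bx)-\phi(\by)|^2\,G(d\bx,d\by).
\label{form}
\end{equation}
This form defines $L$ as a non-negative self-adjoint operator, including its boundary conditions. With $\Lambda=\omega C\rho$, the heat equation gives the complex amplitude
\begin{equation}
\delta T=i\omega TF_0\,(i\Lambda+L)^{-1}p .
\end{equation}

\noindent iii) A heat current $J$ flowing down a small temperature difference $\Delta T$ dissipates $J\Delta T/T$. The cycle-averaged loss is therefore $W_{\rm diss}=\E[\delta T]/(2T)$. Levin's formula $S_x=8k_BT\beta^2W_{\rm diss}/(\omega F_0)^2$ becomes
\begin{equation}
S_x(f)=4k_BT^2\beta^2\left(p,\frac{L}{\Lambda^2+L^2}\,p\right)
\le\frac{4k_BT^2\beta^2}{\Lambda^2}\,\E[p],
\label{exact}
\end{equation}
where $(\cdot,\cdot)$ is the scalar product over the volume of the optic. Since $\E_c[p]=4\kappa aI/\w^2$ and $\E_r[p]=hI\N$, the right side equals $S_{\rm cond}+\N S_0$. This proves the upper bound in equation \eqref{delta}.

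Expanding the square in equation \eqref{form} gives
\begin{equation}
\E_r[p]=\iint p(\bx)^2\,G(d\bx,d\by)-\iint p(\bx)p(\by)\,G(d\bx,d\by).
\label{split}
\end{equation}
The first term depends only on the emission. For an opaque gray optic it equals $\epsilon NhI$. In black surroundings the second term vanishes, and we recover equation \eqref{old}. Reflecting surroundings can only add photon paths to the second term, so a shield never increases $\N$.

Returning the photons is not enough, however. If all of them come back but are spread evenly over the face, the second term is $\epsilon Nh/(\pi b^2)$. Then $\eta=1-\w^2/b^2$, which is $0.89$ for $b=3\w$. An effective shield has to form an image.

\section{Derivation of the Shield Bounds}
\label{shield}

\subsection{Arbitrary shields}

The optic is convex, so a photon must meet the shield at least once before each return. Put $\tau=(1-\epsilon)(1-\epsilon_m)$. The probability that an emitted photon is reabsorbed by the optic is at most
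\begin{equation}
\epsilon(1-\epsilon_m)\sum_{j\ge0}\tau^j=1-\eta_0,
\end{equation}
and it is zero if the photon is emitted toward the hole. In equation \eqref{N} we discard the non-negative contribution of pairs with both points on the optic. What remains gives $\eta\ge F+(1-F)\eta_0$, which is equation \eqref{lower}.

\subsection{Rays in the hemisphere}

The two faces are now radiatively separate, and we treat one of them. First imagine that the dome is closed and that the whole base plane reflects. A ray is then a sequence of flights, each from one point of the dome to the next. If a flight touches the plane, we replace its first part by the mirror image in the plane. Every flight $\xi$ thus becomes a chord of the full sphere that ends on the dome.

Let $s$ be the distance of the chord from the center, and $\psi=\arcsin(s/R)$ its angle of incidence on the dome. Only $s\le b\le R/3$ will matter, and there
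\begin{equation}
\psi\le c\,s/R,\qquad c=3\arcsin(1/3)<1.0196 .
\label{psi}
\end{equation}
We measure sets of flights by their \'etendue divided by $\pi$,
\begin{equation}
dm=\frac{dA\,d^2s}{\pi R^2}=\frac{\cos\theta\,d\Omega\,d^2r}{\pi}.
\label{measure}
\end{equation}
In the first expression $dA$ is the area element at the end point, and $d^2s/R^2$ is the projected solid angle there. The second applies to flights that cross the plane, at position ${\bf r}$ and polar angle $\theta$. In this section $\|\cdot\|$ is the $L^2$ norm for $m$.

The plane through a chord and the center meets the base plane in a line. If $\chi$ is the angle between the chord and this line, the extended chord crosses the base plane at radius
\begin{equation}
r=s/|\sin\chi| .
\label{radius}
\end{equation}
Define $P(\xi)=p(r)$. Since $p$ decreases, $P\le p(s)$. By spherical symmetry, $\chi$ is uniformly distributed when $s$ and the plane of the chord are fixed.

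Let $\Phi\xi$ be the flight that follows $\xi$. Reflection at a sphere rotates a chord in its own plane by $\pi-2\psi$, and mirror images in the base plane are identified. Hence $\Phi$ preserves $m$ and $s$. A rotation by $\pi$ maps ${\bf r}$ to $-{\bf r}$ and leaves $P$ unchanged. So $P\circ\Phi$ is just $P$ with $\chi$ shifted by $2\psi$. This small shift is the aberration of the sphere.

The shift changes $|\sin\chi|$ by at most $2s/R$, and so it changes $1/r$ by at most $2/R$. If a flight meets the optic, then $1/r\ge3/R$, and the flights before and after it meet the plane inside the dome. Flights that do not touch the plane are therefore separated from the optic by the black mount. We may treat every flight that misses the optic as meeting a black surface with $P=0$.

Now restore the losses. Let $u_-$ and $u_+$ be the radiance perturbations on a flight before and after it meets the plane, in units of $h/\pi$, for the temperature profile $p$. Then
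\begin{equation}
u_+=eP+(1-e)u_-,\qquad u_-\circ\Phi=(1-\alpha)u_+,\qquad
\E_r[p]=h\int P\,(u_+-u_-)\,dm .
\label{transfer}
\end{equation}
The emissivity $e(\xi)$ is $\epsilon$ on the optic and $1$ elsewhere. The loss $\alpha(\xi)$ is $1$ on the set $H$ of flights that end in the hole, and $\epsilon_m$ otherwise.

\subsection{Gray faces}

We split the double integral in equation \eqref{form} as $\E_r[p]=\E_1+\E_2$. The part $\E_1$ contains the exchange with the mirror and the hole. The part $\E_2$ contains pairs with both points in the base plane, on the optic or on the mount.

We have $\E_1=\epsilon h\int P^2\,\Pi\,dm$, where $\Pi(\xi)$ is the probability that a photon emitted along $\xi$ ends on the mirror or in the hole. If $j\ge0$ is the first index with $\Phi^j\xi\in H$, then
\begin{equation}
\Pi\le\epsilon_m(1+\tau+\dots+\tau^{j-1})+\tau^j=\eta_0+(1-\eta_0)\tau^j .
\end{equation}
If there is no such index, $\Pi\le\eta_0$. The constant $\eta_0$ and the term with $j=0$ together contribute $\epsilon hI\eta_{\min}$.

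For $j\ge1$, the flight $\Phi^j\xi$ belongs to the set $H'$ of flights in $H$ whose predecessor is not in $H$. On the full sphere the hole appears as two opposite caps, so $H$ is invariant under the rotation by $\pi$. The end point of a flight in $H'$ must therefore cross the edge of the hole when it is moved along its great circle by the length $2\psi R\le2cs$.

Uniformly distributed points that move at unit speed in isotropic directions cross a curve, in a given sense, at the rate $1/\pi$ per unit length and unit density. (This is the mean positive part of a cosine.) The edge has length $2\pi b$. At fixed $s$, the direction-averaged area of the end points of $H'$ is thus at most $4cbs$, and
\begin{equation}
\int_{H'}p(s)^2dm\le\frac{4cb}{\pi R^2}\int s\,p(s)^2d^2s
=\frac{c}{\sqrt\pi}\,\frac{b\,\w}{R^2}\,I .
\end{equation}
Using $P\le p(s)$, the invariance of $m$ and $s$, and $\sum_{j\ge1}\tau^j\le(1-\epsilon)/\epsilon$, we obtain
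\begin{equation}
\frac{\E_1}{\epsilon hI}\le\eta_{\min}
+\frac{c}{\sqrt\pi}\,\frac{1-\epsilon}{\epsilon}\,\frac{b\,\w}{R^2}.
\label{E1}
\end{equation}

The part $\E_2$ can only grow if we close the hole and make the mirror perfect, because this increases the weight of every path between two points of the plane. It is therefore bounded by the value of $\E_r[p]$ in equation \eqref{transfer} with $\alpha=0$. For that problem put $v_\pm=P-u_\pm$ and $D=P\circ\Phi-P$. Then $v_+=(1-e)v_-$ and $v_-\circ\Phi=v_++D$, so that
\begin{equation}
\|v_+\|\le(1-\epsilon)\|v_-\|,\qquad
\|v_-\|-\|v_+\|\le\|D\|,\qquad
\|v_-\|\le\|D\|/\epsilon .
\end{equation}
Also $\|u_+\|=\|u_-\|$, which means $\|P-v_+\|=\|P-v_-\|$. Expanding this equality gives
\begin{equation}
\frac{\E_2}{h}\le\int P\,(v_--v_+)\,dm
=\frac{\|v_-\|^2-\|v_+\|^2}{2}\le\frac{2-\epsilon}{2\epsilon}\,\|D\|^2 .
\label{E2}
\end{equation}

It remains to bound $D$, which is the integral of $\partial_\chi P$ over an interval of length $2\psi$. The Cauchy--Schwarz inequality and the uniform distribution of $\chi$ give $\|D\|\le\|2\psi\,\partial_\chi P\|$. Equation \eqref{radius} gives $s\,|\partial_\chi P|=r^2|p'(r)\cos\chi|$. Here $\pm\cos\chi$ is the radial component of the ray direction at the face. By equation \eqref{measure}, the projection of that direction onto the face is uniform on the unit disk, so $\cos^2\chi$ has mean $1/4$ at fixed ${\bf r}$. Hence
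\begin{equation}
\|D\|^2\le\frac{c^2}{R^2}\int r^4p'^2d^2r=\frac{3c^2}{2}\,\frac{\w^2}{R^2}\,I .
\label{D}
\end{equation}
Since $c/\sqrt\pi<0.58$ and $3c^2/4<0.78$, equations \eqref{E1}, \eqref{E2} and \eqref{D} prove equation \eqref{upper}.

\subsection{Arbitrary emissivity}

We work at one photon frequency, average $u_\pm$ over polarization, and take the spectral average at the end. By Kirchhoff's law, $u_+$ is a weighted mean of the temperature perturbations along the past of the ray. All flights of that ray have the same $s$, so $0\le u_+\le p(s)$ for any emissivity. With $u_-\circ\Phi\ge(1-\alpha)u_+$, the last relation in equation \eqref{transfer} gives
\begin{equation}
\frac{\E_r[p]}{h}\le\epsilon_m\int P\,p(s)\,dm+\int_Hp(s)^2dm
+\int\max(-D,0)\,p(s)\,dm .
\label{three}
\end{equation}
In the first integral $s=r|\sin\chi|$, and $y=\cos\chi$ has the density $(2/\pi)\sqrt{1-y^2}$. Integrating over ${\bf r}$ first, we find
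\begin{equation}
\int P\,p(s)\,dm=I\int_{-1}^1\frac{2}{2-y^2}\,\frac2\pi\sqrt{1-y^2}\,dy
=(4-2\sqrt2)\,I<1.18\,I .
\end{equation}
The second integral is $I/(\pi R^2)$ times the area of the cap, which gives $2I(1-\sqrt{1-b^2/R^2})\le1.03\,Ib^2/R^2$.

In the third, $P$ rises once from $0$ to $p(s)$ and falls back as $\chi$ runs over a period $\pi$. The mean of $\max(-D,0)$ over $\chi$ is therefore at most $2\psi\,p(s)/\pi$. The dome has area $2\pi R^2$, so this integral is at most
\begin{equation}
\frac{4c}{\pi R}\int s\,p(s)^2d^2s=\frac{c}{\sqrt\pi}\,\frac{\w}{R}\,I .
\end{equation}
Adding the three terms proves equation \eqref{robust}.

\section{Derivation for a Semi-Transparent Plate}
\label{plate}

Consider a laterally infinite, non-scattering plate in black surroundings. Its absorption coefficient $\mu$ and index $n$ may depend on the photon frequency. The two faces are identical, specular and lossless. Their internal reflectivity $\Rf$ may depend on frequency, polar angle and polarization, and equals $1$ beyond the critical angle.

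Let $u$ be the radiance perturbation, expressed as an equivalent temperature. Along a ray it obeys $u'=\mu(\phi-u)$, and it is multiplied by $\Rf$ at each face. Since $p$ does not depend on depth, it suffices to take $\phi=e^{i{\bf k}\cdot{\bf r}}$. For a ray with direction $\hat\Omega$, put
\begin{equation}
q={\bf k}\cdot\hat\Omega,\qquad\gamma=\mu+iq,\qquad\ell=a/|\cos\theta| .
\end{equation}
Writing $u=U(\zeta)\phi$, with $\zeta$ the distance since the last reflection, we have $U'=\mu-\gamma U$ and $U(0)=\Rf U(\ell)$. The solution is
\begin{equation}
U(\zeta)=\frac{\mu}{\gamma}
\left[1-\frac{(1-\Rf)\,e^{-\gamma\zeta}}{1-\Rf e^{-\gamma\ell}}\right].
\end{equation}
The net emission in one crossing is $g={\rm Re}\int_0^\ell\mu(1-U)\,d\zeta$, or
\begin{equation}
g=\frac{\mu\ell\,q^2}{\mu^2+q^2}
+{\rm Re}\left[\frac{\mu^2}{\gamma^2}\,
\frac{(1-\Rf)(1-e^{-\gamma\ell})}{1-\Rf e^{-\gamma\ell}}\right].
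\label{g}
\end{equation}
The equilibrium radiance in the plate is $n^2$ times its vacuum value, and the squared Fourier transform of $p$ is $e^{-k^2\w^2/4}$. Parseval's theorem then gives
\begin{equation}
\N=\left\langle n^2\int_{4\pi}\frac{|\cos\theta|\,d\Omega}{\pi}
\int\frac{\w^2d^2k}{4\pi}\,e^{-k^2\w^2/4}\,g\right\rangle .
\label{Nplate}
\end{equation}
The first term of $g$, averaged over directions, corresponds to Spiegel's damping rate for an infinite medium \cite{Spiegel}. At $q=0$, $g$ is McMahon's emissivity of a plate \cite{McMahon}.

In equation \eqref{N}, exchange with the surroundings contributes exactly $2\epsilon$. The rest comes from pairs of points inside the plate and is non-negative. It can only grow if we set $\Rf=1$, since each reflection contributes a factor $\Rf$ to the weight of a path. In that case $g\le\ell|q|/2$. The mean of $|q|$ over directions and wave vectors is $\sqrt\pi/(2\w)$, and equation \eqref{platebound} follows.

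For a weakly absorbing plate, $\mu\to0$, we have $g/(\mu\ell)\to1$ whenever $q\ne0$. At $q=0$ this limit is $1$ inside the escape cones and $0$ for trapped rays. The limits can be taken under the integral because $|U|\le1$. The escape cones fill a fraction $1-\sqrt{1-n^{-2}}$ of all directions, so at constant $n>1$
\begin{equation}
\frac{\N}{2\epsilon}\longrightarrow\frac{1}{1-\sqrt{1-n^{-2}}}
=n\left(n+\sqrt{n^2-1}\right).
\label{thin}
\end{equation}
This factor is $3.6$ for $n=1.45$ and $23$ for $n=3.42$. Equation \eqref{old} thus underestimates the radiative noise even if the correct emissivity of the plate is used.

\section{Error at Finite Frequency}
\label{frequency}

We now prove the lower bound in equation \eqref{delta}. In this section norms refer to the volume of the optic, $\phi$ is real, and
\begin{equation}
Q[\phi]=\Lambda\|\phi\|^2+\E_c[\phi]
=\kappa\left(l^{-2}\|\phi\|^2+\|\nabla\phi\|^2\right).
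\end{equation}
We first show that
\begin{equation}
\E_r[\phi]\le2h\int_{\rm faces}\phi^2\,d^2r
+\frac{4h\langle n^2\rangle}{\sqrt3}\,\|\phi\|\,\|\nabla\phi\| .
\label{radbound}
\end{equation}
For an opaque optic in any shield the first term suffices. This follows from $[\phi(\bx)-\phi(\by)]^2\le2\phi(\bx)^2+2\phi(\by)^2$ and the fact that the emissivity is at most $1$.

For the plate, fix the frequency and polarization. Let $\int_*$ denote integration with $n^2dV\,d\Omega/\pi$, and $\oint_*$ integration with $n^2|\cos\theta|\,d^2r\,d\Omega/\pi$ over rays that arrive at the faces. Then $\E_r[\phi]=h\langle K\rangle$ with $K=\int_*\mu\phi(\phi-u)=\int_*\phi u'$. Integration along rays gives
\begin{equation}
\int_*\mu u(\phi-u)=\frac12\oint_*(1-\Rf^2)u^2,\qquad
K=\oint_*(1-\Rf)\phi u-\int_*\phi'\left(u-\frac\phi2\right),
\end{equation}
where we used that $\phi\phi'$ averages to zero over directions. The first identity implies
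\begin{equation}
\int_*\left(u-\frac\phi2\right)^2\le\frac14\int_*\phi^2,\qquad
\oint_*(1-\Rf)u^2\le2K .
\end{equation}
In the second we use $\phi u\le\phi^2+u^2/4$ and the Cauchy--Schwarz inequality, and find
\begin{equation}
K\le\oint_*(1-\Rf)\phi^2+\frac K2+\frac{2n^2}{\sqrt3}\,\|\phi\|\,\|\nabla\phi\| .
\end{equation}
By Snell's law $n^2\int(1-\Rf)|\cos\theta|\,d\Omega/\pi\le1$ on each face. This proves equation \eqref{radbound}.

The minimum of $\int_0^{a/2}[l^{-2}\phi^2+(\partial_z\phi)^2]\,dz$ at given $\phi(0)$ is $\phi(0)^2\,l^{-1}\tanh(a/2l)$. Also $\|\phi\|\,\|\nabla\phi\|\le lQ/(2\kappa)$. Equation \eqref{radbound} therefore gives
\begin{equation}
\E_r[\phi]\le\delta_rQ[\phi],\qquad
\delta_r=\frac{2hl}{\kappa}\left(\coth\frac a{2l}+\frac{\langle n^2\rangle}{\sqrt3}\right).
\end{equation}
For the associated bilinear form this implies $\E_r(p,\phi)^2\le\delta_r\,\E_r[p]\,Q[\phi]$. For conduction, $\E_c(p,\phi)=-\kappa(\nabla^2p,\phi)$, and equation \eqref{moments} gives $\E_c(p,\phi)^2\le\delta_c\,\E_c[p]\,Q[\phi]$ with $\delta_c=8l^2/\w^2$. Together,
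\begin{equation}
\E(p,\phi)^2\le(\delta_c+\delta_r)\,\E[p]\,Q[\phi].
\label{bilinear}
\end{equation}

Now choose $\phi=L(\Lambda+L)^{-1}p$. By the spectral theorem,
\begin{equation}
X\equiv\left(p,\frac{L^2}{\Lambda+L}\,p\right)=\E(p,\phi)
=\Lambda\|\phi\|^2+\E[\phi]\ge Q[\phi].
\end{equation}
Equation \eqref{bilinear} then gives $X\le(\delta_c+\delta_r)\E[p]$. Since $y(1+y)/(1+y^2)\le(1+\sqrt2)/2$ for $y\ge0$,
\begin{equation}
\E[p]-\left(p,\frac{\Lambda^2L}{\Lambda^2+L^2}\,p\right)
=\left(p,\frac{L^3}{\Lambda^2+L^2}\,p\right)
\le\frac{1+\sqrt2}{2}\,X\le\delta\,\E[p].
\end{equation}
With equation \eqref{exact}, this completes the proof of equation \eqref{delta}. The value of $\delta$ does not depend on the shield, so the relative error stays small however strong the suppression is.

\section{Comparison to the Unshielded Optic and Other Noise Sources}
\label{compare}

We take the example of \cite{DB}, a fused silica optic with $\w=7$~cm, at $T=300$~K. We use $\kappa=1.38$~W/(m\,K), $C=746$~J/(kg\,K) and $\rho=2200$~kg/m$^3$ \cite{Ballmer}. We assume opaque faces with $\epsilon=0.85$, a radius $b=3\w$, and $\epsilon_m=0.02$ as a representative value for a gold mirror. Equation \eqref{delta} gives $\delta<0.5\%$ for all $f\ge1$~Hz and $a\ge1$~mm.

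Table \ref{numbers} evaluates the bounds. It also lists the thickness at which the radiative and conductive noise are equal,
\begin{equation}
a_{\rm eq}=\N\,\sigma T^3\w^2/\kappa .
\end{equation}

\begin{table}[h]
\caption{Radiative noise with and without hemispherical shields. The last column is equation \eqref{robust}, which holds for any emissivity law.}
\label{numbers}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Shield & $\eta_{\min}$ & $\eta$ & $a_{\rm eq}$ & $\N/N$, any emissivity\\
\hline
none & -- & $1$ & $9.2$~mm & --\\
$R=1$~m & $0.066$ & $<0.075$ & $<0.70$~mm & $<0.11$\\
$R=2$~m & $0.034$ & $<0.037$ & $<0.35$~mm & $<0.056$\\
$R\to\infty$ & $0.023$ & $0.023$ & $0.22$~mm & $<0.024$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The radiative noise power falls by a factor of at least 13 for $R=1$~m and 27 for $R=2$~m. These hemispheres are within 12\% and 6\% of the limit for any shield with the same absorptance and hole. For $R=1$~m, the sum of conductive and radiative noise power falls by a factor of about $1.8$ at $a=1$~cm and about $6$ at $a=1$~mm.

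The lateral alignment is not demanding. If the center of the sphere is displaced along the face by ${\boldsymbol\Delta}$, a large shield maps ${\bf r}$ to $2{\boldsymbol\Delta}-{\bf r}$. In the limit $R\to\infty$, equation \eqref{N} shows that $\eta$ grows by at most $1-e^{-4\Delta^2/\w^2}$. This is about $0.003$ for $\Delta=2$~mm.

Real fused silica is semi-transparent in the wings of the thermal spectrum, which the table does not include. Since $\N$ is additive over photon frequency, such bands can be treated separately. By equation \eqref{split}, their contribution inside a shield is at most the unshielded value \eqref{Nplate}. The internal exchange in equation \eqref{platebound} is at most a fraction $\sqrt\pi\langle n^2\rangle\sigma T^3\w/\kappa$ of the conductive noise. In a good conductor such as silicon, conduction therefore still exceeds it, despite the large factor in equation \eqref{thin}.

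The shield acts only on the radiative term. Near 100~Hz, Ref.~\cite{DB} estimates the coating thermo-refractive noise and the substrate Brownian noise to be comparable to the unshielded radiative noise, and the Brownian noise of amorphous coatings to be larger. These sources fall more slowly with frequency than $S_0\propto f^{-2}$, so the benefit is greatest for thin optics at low frequencies. A hemisphere would also return scattered laser light to the optic. A practical shield should therefore absorb at the laser wavelength; we have not analyzed this stray light.

\section{Conclusion}
\label{conclusion}

The radiative thermo-refractive noise of a transmissive optic is determined by where its thermal photons are absorbed, as expressed by equation \eqref{N}. The result of Dwyer and Ballmer is the special case of an opaque optic in black surroundings. A semi-transparent plate has more noise than its emissivity suggests, and an optic inside an imaging shield has much less. Equation \eqref{lower} limits the suppression by any passive shield, and equation \eqref{upper} shows that a hemisphere approaches this limit. The remaining floor is set by the absorptance of the mirror and the size of the beam opening.

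\end{document}
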